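\documentclass{amsart}

\usepackage[sort&compress, round]{natbib}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scp}[2]{\langle #1, #2 \rangle}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\title[Hermite Spaces and Spaces of Gaussian Kernels]
{Hermite Spaces and Spaces of Gaussian Kernels:
A Direct Proof of the Isomorphism Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gnewuch, Hefter, Hinrichs, and Ritter have shown that the Hilbert space
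of a Gaussian kernel in infinitely many variables with square-summable
shape parameters is isometrically isomorphic to a Hermite space. The
isomorphism is a weighted dilation, and it is unitary on $L^2$ as well.
Their proof passes through von Neumann's incomplete tensor products. We
give a short, self-contained proof of the full theorem. It rests on the
fact that the Gaussian kernel is a dilated Hermite kernel, normalized to
one on the diagonal. The proof needs no tensor products of Hilbert
spaces, no orthonormal bases, and no growth estimates for Hermite
polynomials.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with two reproducing kernel Hilbert spaces (RKHSs) of
functions of infinitely many variables. They arise in the analysis of
integration and $L^2$-approximation with respect to the countable
product $\mu$ of the standard normal distribution $\mu_0$. Both are
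determined by shape parameters $\sigma_j>0$ with
\begin{equation}\label{sum}
\sum_{j\in\N}\sigma_j^2<\infty ,
\end{equation}
and this assumption is in force throughout. Put
\[
c_j := (1+8\sigma_j^2)^{1/4}
\qquad\text{and}\qquad
\beta_j := 1-\frac{2}{1+c_j^2} \in {]0,1[}.
\]
With the normalized Hermite polynomials $h_\nu$, the univariate Gaussian
and Hermite kernels are
\begin{align*}
\ell_j(x,y) &:= \exp\bigl(-\sigma_j^2\cdot(x-y)^2\bigr),\\
k_j(x,y) &:= (1-\beta_j)\sum_{\nu\in\N_0}
\beta_j^\nu\cdot h_\nu(x)\cdot h_\nu(y).
\end{align*}
On the domain
\[
\X := \Bigl\{\bx\in\R^\N \colon \sum_{j\in\N}\sigma_j^2\,x_j^2<\infty\Bigr\}
\]
we consider their products
\[
L(\bx,\by) := \prod_{j=1}^\infty \ell_j(x_j,y_j)
\qquad\text{and}\qquad
K(\bx,\by) := \prod_{j=1}^\infty k_j(x_j,y_j).
\]
The RKHSs $H(L)$ and $H(K)$ are called a Gaussian space and a Hermite
space, respectively. Finally, let $c_\ast := \prod_{j=1}^\infty c_j$ and
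\begin{equation}\label{tW}
t\bx := (c_1x_1,c_2x_2,\dots),
\qquad
W(\bx) := c_\ast^{1/2}\cdot
\exp\biggl(-\sum_{j\in\N}\frac{c_j^2-1}{4}\,x_j^2\biggr),
\end{equation}
and define, for $f\colon\X\to\R$ and $\bx\in\X$,
\begin{equation}\label{Q}
Qf(\bx) := W(\bx)\cdot f(t\bx).
\end{equation}
The main theorem of \citet[Thm.~5.8]{GHHR22} says that $Q$ is an
isometric isomorphism on $L^2(\mu)$, which restricts to an isometric
isomorphism from $H(K)$ onto $H(L)$.%
\footnote{The constant $c_\ast^{1/2}$ is that of Section~5.2 of their
paper. The introduction of the arXiv version has $c_\ast$ in its place.}
We give a simpler proof of this theorem.

We first describe the earlier work. Hermite spaces were introduced by
\citet{IL15}. The expansion of the univariate Gaussian kernel in weighted
Hermite polynomials, a form of Mehler's formula, can be found in
\citet[Sec.~4.3.1]{RW06} and \citet[Sec.~3]{FHW12}. From this expansion
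\citet{GHHR22} obtain univariate isometries, and they form two infinite
tensor products of these operators, one for the $L^2$-spaces and one for
the RKHSs. This takes the theory of \citet{Neu39}, two changes of the
reference vectors, and theorems of Guichardet and of R\"u{\ss}mann that
identify incomplete tensor products with function spaces. They then
verify on orthonormal bases that both operators agree with $Q$. The
domain of $K$ is determined separately, by growth estimates for Hermite
polynomials.

\citet{GRR25} use the theorem to transfer algorithms between the two
spaces, and they refer to the original paper for its proof. We know of no
other proof. The thesis of \citet{Rue26} belongs to the same line of
work, but its body was not available to us for comparison.

We multiply the kernels instead of tensorizing the operators. This leads
to the identity
\begin{equation}\label{key}
W(\bx)\cdot W(\by)\cdot K(t\bx,t\by) = L(\bx,\by).
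\end{equation}
It exhibits $L$ as the reproducing kernel of $Q(H(K))$, which is the
assertion on the RKHSs. On the diagonal its partial products determine the
domain of $K$. The assertion on $L^2(\mu)$ is the substitution rule, with
$W^2$ as a bounded density. See Lemma~\ref{l2} and Theorem~\ref{main}. No
result of \citet{GHHR22} is used, and the required case of Mehler's
formula is proved as well.

The individual tools are known. Lemma~\ref{l1} is a reformulation of
computations in \citet[Sec.~5.1]{GHHR22}, and deriving Mehler's formula
from an integral representation of $h_\nu$ is classical, see
\citet{Wat33}. For the effect of weights and substitutions on an RKHS see
\citet[Chap.~5]{PR16}, and for the simultaneous normalization of a kernel
and a measure see \citet[Sec.~3]{FGHKR17}. The cylinder set argument in
Lemma~\ref{l2} appears, for more general dilations, in
\citet[Lem.~4.1]{GRR25}, where it serves the study of quadrature formulas.
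Our contribution is the observation that these tools suffice for the whole
theorem.

Section~\ref{s2} establishes one identity for the kernels and one for the
measure, first for a single variable and then for infinitely many.
Section~\ref{s3} deduces the theorem. The appendix, which is not needed
for the theorem, recovers the description of both spaces as incomplete
tensor products.

We end this introduction by fixing some conventions. All Hilbert spaces
are real. The space $\R^\N$ carries the product $\sigma$-algebra, infinite
products are limits of their partial products, and $\exp(-\infty):=0$. The
\emph{maximal domain} of $K$ consists of all $\bx\in\R^\N$ for which
$\prod_{j=1}^n k_j(x_j,x_j)$ has a finite limit. The Hermite polynomials
are given by
\begin{equation}\label{herm}
h_\nu(x) = \sqrt{\nu!}\,\sum_{m=0}^{\lfloor\nu/2\rfloor}
\frac{(-1)^m\,x^{\nu-2m}}{2^m\,m!\,(\nu-2m)!}.
\end{equation}
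From the theory of RKHSs we need only the Moore--Aronszajn theorem, see
\citet{Aro50}: for a symmetric, positive semidefinite kernel $M$ on a set
$E$ there is exactly one Hilbert space $H(M)$ of functions on $E$ such that
$M(\cdot,y)\in H(M)$ and $\scp{f}{M(\cdot,y)}_{H(M)}=f(y)$ for all $y\in E$
and $f\in H(M)$.

\section{Hermite Kernels and Gaussian Kernels}\label{s2}

\subsection{Functions of a Single Variable}

Let
\[
w_j(x) := c_j^{1/2}\cdot\exp\Bigl(-\frac{c_j^2-1}{4}\,x^2\Bigr).
\]
In this subsection $j$ is fixed and omitted from the notation.

\begin{lemma}\label{l1}
The series defining $k$ converges absolutely. For $x,y\in\R$ and every
Borel set $A\subseteq\R$,
\begin{gather}
w(x)\cdot w(y)\cdot k(cx,cy) = \ell(x,y), \label{ker1}\\
\int_\R w(x)^2\cdot 1_A(cx)\,d\mu_0(x) = \mu_0(A). \label{meas1}
\end{gather}
\end{lemma}

\begin{proof}
Since $w(x)^2\,e^{-x^2/2}=c\,e^{-(cx)^2/2}$, the substitution $z=cx$ gives
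\eqref{meas1}.

Let $S$ and $T$ be independent standard normal random variables. The odd
moments of $S$ vanish and $\E S^{2m}=(2m)!/(2^m m!)$, so \eqref{herm} reads
$h_\nu(x)=\E(x+iS)^\nu/\sqrt{\nu!}$. With $X:=cx+iS$ and $Y:=cy+iT$ it
follows that
\[
\sum_{\nu\in\N_0}\beta^\nu\,h_\nu(cx)\,h_\nu(cy)
= \sum_{\nu\in\N_0}\frac{\E(\beta XY)^\nu}{\nu!}
= \E\exp(\beta XY).
\]
The series converges absolutely and may be interchanged with the
expectation, because $\exp(\beta|XY|)\le\exp(\beta(|X|^2+|Y|^2)/2)$ is
integrable for $\beta<1$.

For $b>-1$ and $u\in\R$ the Fourier transform of the normal distribution
gives
\[
\E\exp\Bigl(\frac b2\,(u+iS)^2\Bigr)
= \frac{e^{bu^2/2}}{\sqrt{2\pi}}\int_\R e^{ibus-(1+b)s^2/2}\,ds
= \frac{1}{\sqrt{1+b}}\,\exp\Bigl(\frac{b}{1+b}\cdot\frac{u^2}{2}\Bigr).
\]
Now
\[
\beta XY = \frac\beta2\Bigl(\frac{X+Y}{\sqrt2}\Bigr)^2
-\frac\beta2\Bigl(\frac{X-Y}{\sqrt2}\Bigr)^2,
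\]
and the imaginary parts $(S\pm T)/\sqrt2$ of $(X\pm Y)/\sqrt2$ are again
independent and standard normal. Thus $\E\exp(\beta XY)$ is the product of
two expectations of the above type, with $b=\pm\beta$ and
$u=c\,(x\pm y)/\sqrt2$. Using
\[
\frac{1-\beta}{\sqrt{1-\beta^2}}=\frac1c,
\qquad
\frac{\beta}{1+\beta}=\frac{c^2-1}{2c^2},
\qquad
\frac{\beta}{1-\beta}=\frac{c^2-1}{2},
\]
we arrive at
\[
k(cx,cy) = \frac1c\cdot
\exp\Bigl(\frac{c^2-1}{8}\bigl((x+y)^2-c^2(x-y)^2\bigr)\Bigr).
\]
On the other hand,
\[
w(x)\cdot w(y) = c\cdot
\exp\Bigl(-\frac{c^2-1}{8}\bigl((x+y)^2+(x-y)^2\bigr)\Bigr).
\]
The product of these two expressions is $\ell(x,y)$, as
$(c^4-1)/8=\sigma^2$.
\end{proof}

\subsection{Functions of Infinitely Many Variables}

From \eqref{sum} and $0<\ln c_j\le 2\sigma_j^2$ we get
$1<c_j\le c_\ast<\infty$. Hence $t$ is a bijection of $\R^\N$, measurable in
both directions, and $t(\X)=\X$. The partial products
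$W_n(\bx):=\prod_{j=1}^n w_j(x_j)$ satisfy
\begin{equation}\label{Wn}
0<W_n(\bx)\le c_\ast^{1/2}
\qquad\text{and}\qquad
\lim_{n\to\infty}W_n(\bx)=W(\bx)
\end{equation}
for every $\bx\in\R^\N$. Moreover, $c_j^2-1=8\sigma_j^2/(c_j^2+1)$ lies
between two fixed positive multiples of $\sigma_j^2$, so that
\begin{equation}\label{pos}
W(\bx)>0 \quad\Leftrightarrow\quad \bx\in\X.
\end{equation}

\begin{lemma}\label{l2}
\leavevmode
\begin{itemize}
\item[(i)]
The maximal domain of $K$ is $\X$. Both $K$ and $L$ are well-defined
positive semidefinite kernels on $\X$, and \eqref{key} holds for all
$\bx,\by\in\X$.
\item[(ii)]
We have $\mu(\X)=1$, and every measurable $g\colon\X\to[0,\infty[$ satisfies
\begin{equation}\label{meas}
\int_\X W(\bx)^2\cdot g(t\bx)\,d\mu(\bx)=\int_\X g\,d\mu.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Multiplying the identities \eqref{ker1} for $j=1,\dots,n$ gives
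\[
\prod_{j=1}^n k_j(c_jx_j,c_jy_j)
= \frac{\exp\bigl(-\sum_{j=1}^n\sigma_j^2\,(x_j-y_j)^2\bigr)}
{W_n(\bx)\cdot W_n(\by)}
\]
for $\bx,\by\in\R^\N$. For $\bx=\by$ the numerator is one. By \eqref{Wn} and
\eqref{pos} the limit is then finite precisely for $\bx\in\X$, so the
maximal domain is $t(\X)=\X$. For $\bx,\by\in\X$ the limit exists and yields
\eqref{key}. The kernel $K$ is a pointwise limit of sums of kernels of the
form $e(\bx)\,e(\by)$. It is therefore positive semidefinite, and so is $L$
by \eqref{key}. This proves (i).

The function $\sum_{j\in\N}\sigma_j^2x_j^2$ has the finite integral
$\sum_{j\in\N}\sigma_j^2$, whence $\mu(\X)=1$. Let
$A=A_1\times\dots\times A_m\times\R\times\R\times\cdots$ with Borel sets
$A_j$. For $n\ge m$, Fubini's theorem and \eqref{meas1} give
\[
\int_{\R^\N} W_n(\bx)^2\cdot 1_A(t\bx)\,d\mu(\bx)=\mu(A).
\]
By \eqref{Wn} and bounded convergence we may replace $W_n$ with $W$. The
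image of $W^2\,d\mu$ under $t$ thus agrees with $\mu$ on all such sets $A$,
and consequently equals $\mu$. This is \eqref{meas}.
\end{proof}

\section{The Isomorphism between the Two Spaces}\label{s3}

Since $\mu(\X)=1$, we identify $L^2(\mu)$ with $L^2(\X,\mu)$.

\begin{theo}\label{main}
Under the assumption \eqref{sum}, the operator $Q$ from \eqref{Q} is an
isometric isomorphism of $L^2(\mu)$ onto itself and of $H(K)$ onto $H(L)$.
\end{theo}

\begin{proof}
By \eqref{pos} and $t(\X)=\X$, the operator $Q$ is a linear bijection on the
space of all functions on $\X$, with $Q^{-1}g=(g/W)\circ t^{-1}$. Both $Q$
and $Q^{-1}$ preserve measurability. For every measurable $f$, \eqref{meas}
with $g=f^2$ gives
\[
\int_\X (Qf)^2\,d\mu=\int_\X f^2\,d\mu \in [0,\infty].
\]
So $Q$ and $Q^{-1}$ preserve null functions and square-integrability, and
$Q$ is an isometric isomorphism of $L^2(\mu)$.

Make $G:=Q(H(K))$ a Hilbert space by setting
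$\scp{Qf}{Qg}_G:=\scp{f}{g}_{H(K)}$. For $\by\in\X$, \eqref{key} says that
\[
L(\cdot,\by)=W(\by)\cdot Q\bigl(K(\cdot,t\by)\bigr)\in G.
\]
For every $f\in H(K)$ we obtain
\[
\scp{Qf}{L(\cdot,\by)}_G
= W(\by)\cdot\scp{f}{K(\cdot,t\by)}_{H(K)}
= W(\by)\cdot f(t\by) = Qf(\by).
\]
Hence $L$ is the reproducing kernel of $G$. By uniqueness, $G=H(L)$ with the
same scalar product.
\end{proof}

In \citet{GHHR22} both RKHSs are viewed as subspaces of $L^2(\mu)$. The next
lemma justifies this view, so that the second isomorphism in
Theorem~\ref{main} is indeed the restriction of the first.

\begin{lemma}\label{l3}
The spaces $H(L)$ and $H(K)$ are embedded continuously and injectively into
$L^2(\mu)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{main} it is enough to treat $H(L)$. Put
$\|\bx\|^2:=\sum_{j\in\N}\sigma_j^2x_j^2$, and let $g\in H(L)$ have norm one.
The reproducing property gives $|g|\le1$ and
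\begin{equation}\label{lip}
|g(\bx)-g(\by)|^2\le 2-2L(\bx,\by)\le 2\,\|\bx-\by\|^2.
\end{equation}
Thus $g(\bx)=\lim_{n\to\infty}g(x_1,\dots,x_n,0,0,\dots)$ is measurable, and
$\|g\|_{L^2(\mu)}\le1$.

As $g\neq0$, \eqref{lip} shows that $g$ has no zero in some ball
$\{\bx\colon\|\bx-\by\|^2<2\eps\}$ with $\by\in\X$ and $\eps>0$. Choose $n$
with $\sum_{j>n}\sigma_j^2(1+y_j^2)<\eps$. The ball contains the
intersection of the independent events
\[
\Bigl\{\sum_{j\le n}\sigma_j^2(x_j-y_j)^2<\eps\Bigr\}
\qquad\text{and}\qquad
\Bigl\{\sum_{j>n}\sigma_j^2(x_j-y_j)^2<\eps\Bigr\}.
\]
The first has positive probability, being given by a non-empty open subset
of $\R^n$. So has the second, since the sum in it has expectation less than
$\eps$. Hence $\|g\|_{L^2(\mu)}>0$.
\end{proof}

\begin{rem}
The diagonal of \eqref{key} gives $W(\bx)^{-2}=K(t\bx,t\bx)$, that is,
\[
Qf(\bx)=\frac{f(t\bx)}{K(t\bx,t\bx)^{1/2}}
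\qquad\text{and}\qquad
L(\bx,\by)=\frac{K(t\bx,t\by)}{K(t\bx,t\bx)^{1/2}\,K(t\by,t\by)^{1/2}}.
\]
By \eqref{meas}, the function $\bx\mapsto K(\bx,\bx)$ is also the
$\mu$-density of the image of $\mu$ under $t$. The same weight therefore
normalizes the kernel and compensates for the change of measure, which
explains why one operator is isometric in both norms.
\end{rem}

\begin{rem}
The formulas for $Q$ and $Q^{-1}$ hold at every point of $\X$, so each value
of $Qf$ is computed from one value of $f$, and conversely. For $d\in\N$
variables the same proof applies with $\X=\R^d$ and without passing to a
limit.
\end{rem}

\appendix

\section{The Spaces as Incomplete Tensor Products}

We use two facts from \citet[Lem.~3.3.3, Def.~4.1.1, Lem.~4.1.2]{Neu39} on
the incomplete tensor product of Hilbert spaces $H_j$ based on unit vectors
$v_j\in H_j$.
\begin{itemize}
\item[(a)]
The tensors $\bigotimes_j f_j$ with $f_j=v_j$ for all but finitely many $j$
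span a dense subspace, and
$\scp{\bigotimes_j f_j}{\bigotimes_j g_j}=\prod_j\scp{f_j}{g_j}_{H_j}$.
\item[(b)]
The space is unchanged if the $v_j$ are replaced by unit vectors $u_j$ with
$\sum_j|\scp{u_j}{v_j}_{H_j}-1|<\infty$.
\end{itemize}
The following statement is contained in \citet[Secs.~3.2 and 4.2]{GHHR22},
where it precedes the isomorphism theorem. Here it is a consequence.

\begin{prop}
The space $H(L)$ is isometrically isomorphic to the incomplete tensor product
of the spaces $H(\ell_j)$ based on the unit vectors $\ell_j(\cdot,0)$. The
space $H(K)$ is isometrically isomorphic to that of the spaces $H(k_j)$ based
on the constant unit vectors $u_j:=(1-\beta_j)^{1/2}$.
\end{prop}

\begin{proof}
Let $(m_j,a_j,M)$ stand for $(\ell_j,1,L)$ or for $(k_j,c_j,K)$, and put
$a_\ast:=\prod_j a_j$. Since $k_j(0,0)=1/c_j$ by \eqref{ker1}, the functions
$v_j:=a_j^{1/2}m_j(\cdot,0)$ are unit vectors in both cases. Let $\by$ and
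$\bz$ range over the finitely supported sequences.

Kernel sections span a dense subspace of each $H(m_j)$. By (a), the tensors
$e_\by:=\bigotimes_j a_j^{1/2}m_j(\cdot,y_j)$ thus span a dense subspace of
the product based on the $v_j$, and
$\scp{e_\by}{e_\bz}=a_\ast M(\by,\bz)$. The functions
$a_\ast^{1/2}M(\cdot,\by)$ have the same scalar products in $H(M)$. Their
span is dense: for $M=L$ this follows from \eqref{lip}, and for $M=K$ it then
follows from Theorem~\ref{main} and \eqref{key}. Therefore the map
$e_\by\mapsto a_\ast^{1/2}M(\cdot,\by)$, which sends a tensor to the pointwise
product of its factors, extends to an isometric isomorphism.

In the Hermite case $\scp{u_j}{v_j}_{H(k_j)}=(2c_j/(1+c_j^2))^{1/2}$ differs
from one by at most $(c_j-1)^2$. This is summable, so (b) applies.
\end{proof}

\end{document}
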